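# Solutions of the star-triangle relation for all spherical space forms

Claude

*Autonomous unpublished manuscript*

## Abstract

A solution of the star-triangle relation is constructed for each finite subgroup $G\subset U(2)$ that acts freely on $S^3$. The spins are flat $SU(2)$ connections on $S^1\times S^3/G$, and for non-abelian $G$ they take isolated values as well as continuous ones. For $G\subset SU(2)$ the Boltzmann weights are positive. This gives a physical model of each ADE type, with Kels' lens elliptic model as type A. The star-triangle relation is deduced from an $A_n\leftrightarrow A_m$ transformation of elliptic hypergeometric sum/integrals, which is proved for all such $G$, all ranks, and arbitrary flavour holonomies. The transformation is the index identity of $SU(N)$ Seiberg duality on $S^1\times S^3/G$, and extends those of Rains and of Kels and Yamazaki.

## 1 Introduction

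An Ising-type lattice model is integrable when its Boltzmann weights obey the star-triangle relation [1]. Bazhanov and Sergeev found an elliptic solution with a continuous spin [2], which is equivalent to Spiridonov's elliptic beta integral [3]. That integral is the simplest nontrivial case of Rains' $A_n\leftrightarrow A_m$ transformation [4], which Dolan and Osborn identified with Seiberg duality of indices on $S^1\times S^3$ [5].

Starting from the lens index [6] and Yamazaki's lattice model [7], Kels [8] extended the star-triangle relation and the beta integral to $S^3/G$, with $G$ generated by $\mathrm{diag}(\omega,\omega^{-1})$ and $\omega=e^{2\pi i/r}$. For the same groups, Spiridonov proved multivariate evaluations [9], and Kels and Yamazaki proved $A_n$, $BC_n$ and orthogonal transformations [10, 11]. Recently Çetin, Gahramanov and Sağlam obtained the beta integral and star-triangle relation for the group generated by $\mathrm{diag}(\omega,\omega)$ [12].

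Less is known for other groups. For a general lens space there is a hyperbolic beta integral [13] and a proposal for the index [14]. For non-abelian $G$ there are computations of Casimir energies [15], and formulas for three-dimensional partition functions on Seifert manifolds [16]. No elliptic beta integral or transformation appears to have been known in these cases.

This paper treats all finite $G\subset U(2)$ acting freely on $S^3$. Up to orientation, the quotients are all of the spherical 3-manifolds [17]. Section 2 gives the star-triangle relation, the beta sum/integral, and the $A_n\leftrightarrow A_m$ transformation that implies both. The proofs are in the appendices.

The proofs in [4, 8, 10] use two independent nomes, while a non-abelian group allows only one. Here the integration variables are instead moved across poles, in a way that turns each of them into a variable of the opposite sign. This step was suggested by the action of Weyl reflections in the Frenkel–Kac construction [18], together with the McKay correspondence [19]. Convergence is obtained from Onsager's smearing argument for Coulomb systems [20].

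### 1.1 Square lattice model

Place a spin $V$ at each site of the square lattice. Horizontal and vertical edges carry symmetric weights $\mathcal W_\alpha(V,V')$ and $\overline{\mathcal W}_\alpha(V,V')$, and sites carry weights $\mathcal S(V)$. The partition function is the product of these weights, integrated over the interior spins with a measure $dV$.

The spectral parameter $\alpha$ and the crossing parameter $\eta$ are written multiplicatively, so that $\mathcal W_\alpha=\overline{\mathcal W}_{\eta/\alpha}$. The star-triangle relation is

$$
\int dV\,\mathcal S(V)\prod_{j=1}^3\overline{\mathcal W}_{\alpha_j}(V_j,V)=\mathcal R\;\mathcal W_{\alpha_1}(V_2,V_3)\,\mathcal W_{\alpha_2}(V_1,V_3)\,\mathcal W_{\alpha_3}(V_1,V_2),\tag{1.1}
$$

where $\alpha_1\alpha_2\alpha_3=\eta$ and $\mathcal R$ does not depend on the spins.

## 2 New solutions of the star-triangle relation

Write $\mathbf e(u)=e^{2\pi iu}$, and let $p=\mathbf e(\sigma)$, $q=\mathbf e(\tau)$, with $\operatorname{Im}\sigma,\operatorname{Im}\tau>0$. Let $G\subset U(2)$ be a finite group in which no element $h\ne1$ has eigenvalue $1$. If $G$ is abelian, hence cyclic, it is taken to be diagonal and $\sigma,\tau$ are independent. Otherwise $\sigma=\tau$. Put $\Pi=G\times\mathbb Z$, and let $g$ generate $\mathbb Z$.

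A *graded representation* $X$ is a finite-dimensional representation of $G$ with a diagonalisable operator $u_X$ commuting with $G$. It is a representation of $\Pi$, with $g$ acting as $\mathbf e(u_X)$. Gradings add under tensor products and change sign under duality. The following notation is used.

- $X+Y$, $XY$ and $X^*$ are the direct sum, tensor product and dual. Formal differences are called virtual representations, and an integer denotes a trivial representation.
- $X[u]$ is $X$ with $u$ added to $u_X$. The irreducible graded representations are the $\rho[u]$, with $\rho$ an irreducible representation of $G$. One-dimensional ones are called graded characters.
- $d(X)=\dim X$ and $c(X)=\operatorname{tr}u_X$.
- $|X|$ stands for the modulus of an eigenvalue of $g$ on $X$. A condition on $|X|$ applies to every eigenvalue.

Let $W=\mathbb C^2$, with $u_W=\mathrm{diag}(\sigma,\tau)$, and let $K=\det W$. Define

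$$
\gamma(X)=\prod_{n\ge0}\frac{\det\big(1-g\mid(\mathrm{Sym}^nW\,KX^*)^G\big)}{\det\big(1-g\mid(\mathrm{Sym}^nW\,X)^G\big)},\tag{2.1}
$$

$$
\Phi_X(y)=\frac1{|G|}\sum_{h\ne1}\frac{\operatorname{tr}_X(he^{yu_X})}{\det_W(1-he^{yu_W})},\qquad a(X)=\Phi_X(0),\quad b(X)=\Phi_X'(0).\tag{2.2}
$$

The elliptic gamma function of $G$ is

$$
\Gamma(X)=\mathbf e\big(b(X)+\tfrac12a(X)\big)\,\gamma(X).\tag{2.3}
$$

The factor $\mathbf e(b)$ is the analogue of the Casimir factor of the lens index [6, 21]. Since $\Gamma(X+Y)=\Gamma(X)\Gamma(Y)$, the function extends to virtual representations.

Let $\chi(X)\in\mathbb Z$ be the order of the pole of $\Gamma(X[u])$ at $u=0$. At singular points $\Gamma$, and likewise $\gamma$, is defined by its leading coefficient,

$$
\Gamma(X)=\lim_{u\to0}(-2\pi iu)^{\chi(X)}\,\Gamma(X[u]).\tag{2.4}
$$

When $|X|=1$, this just omits the vanishing factors from the denominator of (2.1). Integrands are evaluated at generic points and extended by continuity.

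For example, let $G$ be generated by $\mathrm{diag}(\omega,\omega^k)$ with $\gcd(k,r)=1$. If the generator acts on a graded character $X$ by $\omega^m$, and $g$ acts by $z$, then

$$
\gamma(X)=\prod_{\substack{i,j\ge1\\ i+kj\equiv m}}(1-z^{-1}p^iq^j)\Big/\prod_{\substack{i,j\ge0\\ i+kj\equiv-m}}(1-zp^iq^j),\tag{2.5}
$$

with congruences modulo $r$. The cases $k=-1$ and $k=1$ are the products used in [8] and [12].

A *spin* is a homomorphism $V:\Pi\to SU(2)$, up to conjugation. The spins, their gradings and their measure are specified by

$$
\int dV f(V)=\frac12\sum_\psi\int_0^1f\big(\psi[x]+\psi^*[-x]\big)\,dx+\frac12\sum_\rho\Big(f(\rho)+f(\rho[\tfrac12])\Big).\tag{2.6}
$$

Here $\psi$ runs over the one-dimensional representations of $G$, and $\rho$ over the irreducible two-dimensional representations with trivial determinant. For spins $V,V'$, write $n=c(V)$ and $n'=c(V')$. These lie in $\{0,1\}$.

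Spectral parameters are graded characters, and $\eta$ is a graded character with $\eta^2=K$. Such an $\eta$ exists, because the class of $K$ in $H^2(S^3/G;\mathbb Z)=\mathrm{Hom}(G,U(1))$ reduces modulo 2 to $w_2(S^3/G)=0$. Define

$$
\begin{aligned}
\overline{\mathcal W}_\alpha(V,V')&=\mathbf e\big(-(1+n+n')\,a(V+V'+2\alpha-4)\big)\,\Gamma(\alpha VV'),\\
\mathcal S(V)&=\mathbf e\big(2a(V-2)\big)\big/\Gamma(VV^*-1),
\end{aligned}\tag{2.7}
$$

$$
\mathcal R=\mathbf e\Big(a\big(3+2\textstyle\sum_{i<j}\alpha_i\alpha_j-4\sum_j\alpha_j\big)\Big)\prod_{j=1}^3\Gamma(\alpha_j^2).\tag{2.8}
$$

**Theorem 1.** *If $|\alpha_j|<1$ and $\alpha_1\alpha_2\alpha_3=\eta$, then (2.6)–(2.8) satisfy the star-triangle relation (1.1).*

This is a particular case of the following beta sum/integral.

**Theorem 2.** *Let $F$ be a graded representation of dimension six, with $|F|<1$ and $\det F=K$ as characters of $\Pi$. Put $\ell=c(F)-c(K)\in\mathbb Z$. Then*

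$$
\int dV\,\mathbf e\big(-(1+\ell+3n)a(V)-n\,a(F-6)\big)\frac{\Gamma(VF)}{\Gamma(VV^*-1)}=\mathbf e\big(-(1+\ell)a(F-1)\big)\,\Gamma(\Lambda^2F).\tag{2.9}
$$

To state the identity in arbitrary rank, let $D$ be a graded character, and integrate over $N$-dimensional representations with determinant $D$ by

$$
\int_{N,D}dVf(V)=\sum_k\frac1{k!}\sum_{\rho_1,\dots,\rho_k}\int_{(\mathbb R/\mathbb Z)^k}\delta_{\mathbb Z}\Big(\sum_jd(\rho_j)x_j\Big)\,f\Big(\sum_j\rho_j\big[x_j+\tfrac{c(D)}N\big]\Big)\,dx.\tag{2.10}
$$

The $\rho_j$ are irreducible representations of $G$ with $\sum d(\rho_j)=N$ and $\prod\det\rho_j=D$ on $G$, and $\delta_{\mathbb Z}$ is the periodic delta function. For $N=2$ and $D=1$ this is (2.6).

Let $N,M\ge1$, and let $T,S$ be graded representations of dimension $N+M$. Impose the balancing condition $\det T\det S=K^M$ as characters of $\Pi$, so that $\ell=c(T)+c(S)-Mc(K)$ is an integer. Put $D'=D^*\det S$, and assume

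$$
|S|<|D|^{1/N}<1/|T|,\qquad |K|/|T|<|D'|^{1/M}<|S|.\tag{2.11}
$$

For a virtual representation $E$ of dimension $N$, define

$$
\Omega(E)=\mathbf e\big(-(M+\ell)a(E)-\nu\,(c(E)-c(D))\big)\,\Gamma(ET+E^*S-EE^*),\tag{2.12}
$$

where $\nu=a(T-S+D-D^*)$. The integrands below are periodic in the $x_j$, as shown in Appendix A.

**Theorem 3.** *Under these conditions,*

$$
\int_{N,D}dV\,\Omega(V)=\int_{M,D'}dV'\,\Omega(S-V').\tag{2.13}
$$

This is the main result. The exponential in (2.12) is a phase on both sides. By the reflection formula (C.2), the gamma functions on the two sides are, up to a further phase,

$$
\frac{\Gamma(VT)\,\Gamma(V^*S)}{\Gamma(VV^*)}\qquad\text{and}\qquad\Gamma(ST)\,\frac{\Gamma(V'S^*)\,\Gamma(V'^*KT^*)}{\Gamma(V'V'^*)}.\tag{2.14}
$$

These are the integrands of the electric and magnetic theories of Seiberg duality. For trivial $G$, (2.13) is Rains' $A_{N-1}\leftrightarrow A_{M-1}$ transformation [4]. For cyclic $G\subset SU(2)$ it corresponds to the transformation of [10], in a different normalisation.

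### 2.1 Positive weights: $G\subset SU(2)$

Let $G\subset SU(2)$ and $\sigma=-\bar\tau$, so that $\sqrt{pq}=|q|$. Take $\eta=1[(\sigma+\tau)/2]$, and take each $\alpha_j$ trivial on $G$ with purely imaginary grading. Then $g$ acts on $\alpha_j$ by a number $t_j\in(0,1)$, and $t_1t_2t_3=|q|$. Write $tX$ for $X$ with the action of $g$ multiplied by $t$, and define

$$
w_t(V,V')=(t/|q|)^{a(VV'-4)}\,\gamma(tVV'),\qquad \mathsf s(V)=\frac{|q|^{a(VV^*-4)}}{\gamma(VV^*-1)}.\tag{2.15}
$$

Then Theorem 1 becomes

$$
\int dV\,\mathsf s(V)\prod_{j=1}^3w_{t_j}(V_j,V)=\prod_{j=1}^3\gamma(t_j^2)\prod_{i<j}w_{t_it_j}(V_i,V_j).\tag{2.16}
$$

To see this, note that (C.1) and (C.2) give $b(X[u])=(u-\frac{\sigma+\tau}2)a(X)$ whenever $X=X^*$. Put $\langle V,V'\rangle=a((V-2)(V'-2))$. The phases of $\overline{\mathcal W}$, $\mathcal S$ and $\mathcal R$, relative to the corresponding expressions in (2.16), are then

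$$
(-1)^{(1+n+n')\langle V,V'\rangle},\qquad(-1)^{\langle V,V\rangle}\,\mathbf e\big(-\tfrac32a(1)\big),\qquad\mathbf e\big(-\tfrac32a(1)\big).
$$

Appendix C shows that $\langle V,V'\rangle$ is always even. The constant factors omitted from (2.15) contribute $|q|^{-5a(1)}$ to each side, so (2.16) follows.

For $|q|<t<1$, every representation of $\Pi$ occurring in $\gamma(tVV')$ is self-conjugate, with eigenvalues inside the unit disc. Hence $w_t>0$. In the same way $\mathsf s>0$, apart from finitely many zeros.

For $G=\mathbb Z_r$ one has $a(\psi^m-1)=-m(r-m)/2r$ for $0\le m<r$, where $\psi$ sends the generator to $\omega$. Thus (2.15) gives the weights of [8], without their scalar normalisation, after squaring the nomes of [8]. The binary dihedral, tetrahedral, octahedral and icosahedral groups give new models.

### 2.2 The Poincaré sphere

Let $G$ be the binary icosahedral group. It has no nontrivial one-dimensional representation and two irreducible two-dimensional ones, $\mathbf 2=W$ and $\mathbf 2'$. A spin is therefore a point of an interval or one of four isolated points.

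Write $\mathbf 3$ and $\mathbf 3'$ for the symmetric squares of $\mathbf 2$ and $\mathbf 2'$, and $\Gamma_{\rm ell}$ for the ordinary elliptic gamma function. The Molien series of $G$ [22] give

$$
\gamma_\rho(z):=\gamma(z\rho)=\prod_{j\in I_\rho}\Gamma_{\rm ell}(zq^j;q^{12},q^{20}),
$$

where

$$
\begin{gathered}
I_{\mathbf 1}=\{0,30\},\quad I_{\mathbf 2}=\{1,11,19,29\},\quad I_{\mathbf 2'}=\{7,13,17,23\},\\
I_{\mathbf 3}=\{2,10,12,18,20,28\},\quad I_{\mathbf 3'}=\{6,10,14,16,20,24\}.
\end{gathered}
$$

Here $\langle\mathbf 2,\mathbf 2\rangle=2$ and $\langle\mathbf 2',\mathbf 2'\rangle=4$. For $|t_j|<1$ and $t_1\cdots t_6=q^2$, Theorem 2 reads

$$
\begin{aligned}
&\oint_{|z|=1}\frac{dz}{4\pi iz}\,\frac{\prod_j\gamma_{\mathbf 1}(t_jz)\gamma_{\mathbf 1}(t_j/z)}{\gamma_{\mathbf 1}(1)\gamma_{\mathbf 1}(z^2)\gamma_{\mathbf 1}(z^{-2})}\\
&\qquad+\frac12\sum_{z=\pm1}\left(q^2\,\frac{\prod_j\gamma_{\mathbf 2}(t_jz)}{\gamma_{\mathbf 3}(1)}+q^4\,\frac{\prod_j\gamma_{\mathbf 2'}(t_jz)}{\gamma_{\mathbf 3'}(1)}\right)=\prod_{i<j}\gamma_{\mathbf 1}(t_it_j).
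\end{aligned}\tag{2.17}
$$

The isolated spins are needed. When the $t_j$ are of order $q^{1/3}$, the integral alone falls short of the right-hand side by $q^2$ plus higher-order terms.

## 3 Conclusion

The star-triangle relation, the elliptic beta sum/integral and the $A_n\leftrightarrow A_m$ transformation have been established for every finite $G\subset U(2)$ acting freely on $S^3$. The lens elliptic model of [8] is the type A member of an ADE family with positive weights.

The $BC_n\leftrightarrow BC_m$ transformation is not proved here beyond the case given by Theorem 2, and it would be interesting to extend it to all $G$. The free energies and the root of unity limits of the D and E models also remain to be studied.

## Appendix A. Proof of (2.13), (2.9) and (1.1)

Put $\Delta=1-W+K$. The symbol $\equiv$ between numbers means equality modulo $\mathbb Z$.

### The transformation (2.13)

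*Choice of parameters.* Fix $\ell$ and all the underlying representations of $G$. The nomes and gradings range over a convex domain in a complex affine space, defined by inequalities on imaginary parts. Both sides of (2.13) are holomorphic there. It therefore suffices to treat one admissible choice of imaginary parts, with generic real parts.

Choose $|p|=|q|=\mu$, $|T|=t$ and $|S|=s$, with $t,s$ constants. Balancing gives $st=\mu^{2M/(N+M)}$, so that

$$
\mu^2<st<1,
$$

and (2.11) reduces to $s<|D|^{1/N}<1/t$. By genericity, assume that $S$ is multiplicity-free as a representation of $\Pi$, and that $p\ne q$ if $G$ is cyclic.

*Two invariance properties.* Fix $m\in\mathbb Z$. If $d(E)=N$ and $\det E=D$ on $G$, put

$$
\widehat\Omega(E)=\mathbf e\big(-(M+\ell)a(E)+(m-\nu)c(E)\big)\,\Gamma(ET+E^*S-EE^*).\tag{A.1}
$$

Otherwise put $\widehat\Omega(E)=0$. For all virtual $E_0,X$,

$$
\widehat\Omega(E_0+\Delta X)=\widehat\Omega(E_0),\qquad\widehat\Omega(E_0+X[1])=\widehat\Omega(E_0+X).\tag{A.2}
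$$

For the first equation, adding $\Delta X$ does not change the dimension, the determinant or $c$. Since $\Delta^*=K^*\Delta$, it changes the argument of $\Gamma$ by $\Delta R$, where

$$
R=X(T-E_0^*)+K^*X^*(S-E_0)-\Delta K^*XX^*.
$$

Here $d(R)=2Md(X)$ and $c(R)=\ell d(X)$. By (C.3), $\Gamma$ is multiplied by $\mathbf e(-(M+\ell)d(X)/|G|)$, and the exponential in (A.1) by the inverse of this number.

For the second equation, put $E=E_0+X$. By (C.1) and (C.2), $\Gamma$ is multiplied by $\mathbf e(a(XY))$, where $Y=T-E^*-K(S-E)^*$. The balancing condition says that $Y$ has dimension zero and trivial determinant on $G$. So (C.4) gives $a(XY)\equiv d(X)a(Y)$. Also $a(Y)=a(T-S+E-E^*)$, and by (C.4) again,

$$
a(E-E^*)=a((1-K)E)\equiv a((1-K)(D+N-1))=a(D-D^*).
$$

Thus $a(Y)\equiv\nu$, and the multiplier cancels the one coming from $c(E)$ in (A.1).

*Removing the delta function.* For a radius $r>0$, define

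$$
\int_rdB\,f(B)=\sum_{k\ge0}\frac1{k!}\sum_{\rho_1,\dots,\rho_k}\int f\Big(\sum_j\rho_j[u_j]\Big)\,du_1\cdots du_k,\tag{A.3}
$$

where the $\rho_j$ run over all irreducible representations of $G$, and each $\mathbf e(u_j)$ runs once around the circle of radius $r$. Write $\#B=k$. Multiplying (2.13) by $\mathbf e((m-\nu)c(D))$ and integrating over $0\le\operatorname{Re}c(D)\le1$ gives

$$
\int_rdB\,\widehat\Omega(B)=\int_{r'}dC\,\widehat\Omega(S-C),\qquad \mu^2/t<r'<s<r<1/t.\tag{A.4}
$$

By uniqueness of Fourier coefficients, it is enough to prove (A.4) for every $m$.

*Poles and residues.* Let $E=E_0+\sum_j\epsilon_jP_j$, with $P_j$ irreducible and $\epsilon_j=\pm1$. Call $P_j$ a positive or negative variable according to its sign. Apart from a constant and the exponential, $\widehat\Omega(E)$ equals

$$
\prod_j\Gamma\big(\epsilon_jP_j(T-E_0^*)+\epsilon_jP_j^*(S-E_0)-P_jP_j^*\big)\prod_{i<j}\Gamma(P_iP_j^*+P_jP_i^*)^{-\epsilon_i\epsilon_j}.\tag{A.5}
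$$

For a graded representation $X$ with $|X|$ constant, (2.1) gives

$$
\chi(X)=\begin{cases}\dim(\mathrm{Sym}^nW\,X)^\Pi,&|X|=\mu^{-n},\\ -\dim(\mathrm{Sym}^nW\,KX^*)^\Pi,&|X|=\mu^{n+2},\\ 0,&\text{otherwise},\end{cases}\tag{A.6}
$$

where $n=0,1,\dots$. This locates the possible poles of (A.5).

- For two variables of the same sign, there is no pole when the ratio of their moduli is strictly between $\mu^2$ and $\mu^{-2}$.
- For two variables of opposite signs, a pole requires this ratio to be an integer power of $\mu$.
- For $E_0=0$, a positive variable has poles of its own only at $|P|\ge1/t$ or $|P|=s\mu^n$. A negative variable has them only at $|P|\le\mu^2/t$ or $|P|\ge s/\mu^2$.

For $X=\pm P$, put $\chi_+=\chi(X(T-E_0^*))$ and $\chi_-=\chi(X^*(S-E_0))$. By (2.4),

$$
\widehat\Omega(E_0+X[u])\sim(-2\pi iu)^{-\chi_+}(2\pi iu)^{-\chi_-}\,\widehat\Omega(E_0+X),\qquad u\to0.\tag{A.7}
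$$

Consider an annulus $r_-<|P|<r_+$ with $r_+/r_-<1/\mu$ and no poles on its boundary. Let $Z$ be multiplicity-free as a representation of $\Pi$, with $|Z|$ inside the annulus.

Suppose that for $X=P$ in the annulus, $(\chi_+,\chi_-)$ is $(0,1)$ at the constituents of $Z$ and $(0,0)$ elsewhere. Then

$$
\int_{r_+}dB\,\widehat\Omega(E_0+B)=\sum_{Q\subset Z}\int_{r_-}dB\,\widehat\Omega(E_0+Q+B),\tag{A.8}
$$

where $Q$ runs over the subrepresentations of $Z$.

To prove this, move the variables inwards one at a time. By (A.7), each pole contributes the integrand with the variable frozen at a constituent of $Z$, with coefficient $+1$. A frozen variable gives the remaining ones a double zero at that point, so no constituent is used twice. A given $Q$ with $j$ constituents arises in $k!/(k-j)!$ ways, which turns $1/k!$ into $1/(k-j)!$.

Suppose instead that for $X=-P$, the pair $(\chi_+,\chi_-)$ is $(1,0)$ at the constituents of $Z$ and $(0,0)$ elsewhere. The residues now have the opposite sign, and moving outwards gives

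$$
\int_{r_-}dC\,\widehat\Omega(E_0-C)=\sum_{Q\subset Z}\int_{r_+}dC\,\widehat\Omega(E_0-Q-C).\tag{A.9}
$$

Both (A.8) and (A.9) contain finitely many terms, because $\widehat\Omega$ vanishes unless its argument has dimension $N$. The binomial theorem also gives

$$
\int_rdA\,(-1)^{\#A}\int_rdB\,f(A+B)=f(0),\tag{A.10}
$$

whenever the sums converge absolutely.

*Convergence.* Fix $E_0$ and finitely many circles, each carrying variables of one sign, on which no factor of (A.5) has a pole. Appendix B shows that there is a constant $C_0$ such that

$$
\Big|\widehat\Omega\Big(E_0+\sum_{j=1}^k\epsilon_jP_j\Big)\Big|\le C_0^{\,k+1}\tag{A.11}
$$

for all $k$ and all variables on these circles. Because of the factorials in (A.3), every multiple sum/integral below converges absolutely, and its order can be changed freely.

Choose radii

$$
r_1<s<r_2<r_3<x<r_4<r_5,
$$

all in the interval $(\mu^2/t,1/t)$, with $r_5/r_1<1/\mu$. Let $I$ denote the right-hand side of (A.4). Its radius $r'$ can be changed to $r_1$ without crossing poles.

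*Step 1: crossing the poles at $S$.* Apply (A.9) with $E_0=Z=S$, and replace $Q$ by its complement. This gives

$$
I=\sum_{Q\subset S}\int_{r_3}dC\,\widehat\Omega(Q-C).
$$

Now let $|A|=r_1$ and $|C|=r_3$. Equation (A.8) applies between $r_1$ and $r_2$, with $E_0=A-C$ and $Z=S$. Together with (A.10), it gives

$$
\int_{r_1}dA\,(-1)^{\#A}\int_{r_2}dB\,\widehat\Omega(A+B-C)=\sum_{Q\subset S}\widehat\Omega(Q-C).
$$

The circle for $A$ can next be shrunk to radius $\mu x$. No pole is crossed, since the nearest ones inside $r_1$ have moduli $\mu s$ and $\mu r_3$. Hence

$$
I=\int_{\mu x}dA\,(-1)^{\#A}\int_{r_2}dB\int_{r_3}dC\;\widehat\Omega(A+B-C).\tag{A.12}
$$

*Step 2: changing the sign of $A$.* Fix a generic $A$ with $|A|=\mu x$, and put $Z=AW^*$. Then $|Z|=x$, and $Z$ is multiplicity-free by Appendix C. For irreducible $P$ with $r_2\le|P|\le r_5$, (A.6) and $W^*=WK^*$ give

$$
\chi(PA^*)=\chi(P^*AK^*)=\dim\mathrm{Hom}_\Pi(P,Z),\qquad\chi(P^*A)=\chi(PKA^*)=0.
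$$

The terms $PT$ and $P^*S$ contribute nothing to $\chi_\pm$ in this range. Therefore (A.9) applies between $r_3$ and $r_5$, with $E_0=A+B$ and $|B|=r_2$. Likewise (A.8) applies between $r_2$ and $r_4$, with $E_0=-AK^*-C$ and $|C|=r_5$. Moreover

$$
A-Z+AK^*=\Delta AK^*.
$$

Using (A.9), then (A.2), then (A.8), one obtains

$$
\begin{aligned}
\int_{r_2}dB\int_{r_3}dC\;\widehat\Omega(A+B-C)
&=\sum_{Q\subset Z}\int_{r_2}dB\int_{r_5}dC\;\widehat\Omega(A-Q+B-C)\\
&=\sum_{Q\subset Z}\int_{r_2}dB\int_{r_5}dC\;\widehat\Omega\big(-AK^*+(Z-Q)+B-C\big)\\
&=\int_{r_4}dB\int_{r_5}dC\;\widehat\Omega(-AK^*+B-C).
\end{aligned}\tag{A.13}
$$

*Step 3: cancellation.* Insert (A.13) into (A.12), and change variables to $A'=AK^*$. Then

$$
I=\int_{x/\mu}dA'\,(-1)^{\#A'}\int_{r_4}dB\int_{r_5}dC\;\widehat\Omega(B-A'-C).
$$

The circle for $A'$ can be shrunk to radius $r_5$. Indeed, the nearest possible poles have moduli $r_4<r_5$ and $r_4/\mu>x/\mu$. Now (A.10) removes $A'$ and $C$, leaving

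$$
I=\int_{r_4}dB\,\widehat\Omega(B).
$$

This is (A.4), since $r_4$ can be changed to $r$ without crossing poles. Theorem 3 is proved.

### The beta sum/integral (2.9)

First suppose that $F=T+S$ with $d(T)=d(S)=3$. This covers every $F$ when $G$ is cyclic. Apply Theorem 3 with $N=2$, $M=1$ and $D=1$. The inequalities (2.11) follow from $|F|<1$ and the balancing condition.

On the left, $V^*=V[-n]$, so $\Gamma(V^*S)=\mathbf e(-n\,a(VS))\Gamma(VS)$. By (C.4), $a(VS)\equiv3a(V)+2a(S)-6a(1)$. Hence $\Gamma(1)\Omega(V)$ is the integrand of (2.9).

On the right there is the single term $V'=\det S$. Here $V'S^*=\Lambda^2S$ and $KV'^*T^*=(\Lambda^2T)[-\ell]$. By (C.1) and (C.2),

$$
\Gamma(1)\,\Omega(S-V')=\mathbf e\big(-(1+\ell)\,a(S-\det S+\Lambda^2T)\big)\,\Gamma(\Lambda^2F).
$$

Since $a(\det S)=a(\det T)$, it remains to check that $a(\Lambda^2T-T)\equiv a(\det T-1)$. By (C.3) and (C.5), the left side of this congruence is unchanged modulo $\mathbb Z$ when a multiple of $\Delta$ is added to $T$. By the fact preceding (C.4), one may then take $T=\det T+2$, and the congruence is an equality.

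Now let $G$ be non-abelian and $F$ arbitrary. By analyticity it suffices to take $|F|=|q|^{1/3}$. By Appendix C, $F=F'+\Delta P$, where $F'$ is a sum of six graded characters with moduli in $|q|^{1/3+\mathbb Z}$.

Continue the identity for six characters analytically to $F'$. For $V=L+L^*$ the integrand has three families of poles: those of $\Gamma(L^*F')$, those of $\Gamma(LF')$, and those of $1/\Gamma(VV^*-1)$. The contour is deformed so that the first family stays inside, the second stays outside, and each pole of the third stays on its original side.

This prescription fails only on a locally finite union of hypersurfaces, whose complement is connected. It does not fail at $F'$, because the three families there have moduli in the disjoint sets

$$
|q|^{1/3+\mathbb Z},\qquad|q|^{-1/3+\mathbb Z},\qquad|q|^{\mathbb Z/2}.
$$

By (A.6), the isolated terms and the right-hand side are also regular at $F'$.

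By (C.3) and (C.5), replacing $F'$ by $F$ multiplies the integrand and the right-hand side by the same constant,

$$
\mathbf e\big(-(2c(P)+d(P))/|G|\big).
$$

Thus the poles actually present are those for $F$. Each of them already lies on the prescribed side of the unit circle, so the contour can be replaced by that circle. Theorem 2 is proved.

### The star-triangle relation (1.1)

Take $F=\sum_j\alpha_jV_j$ in (2.9), and write $n_j=c(V_j)$. Then $\ell=n_1+n_2+n_3$, and

$$
\Lambda^2F=\sum_j\alpha_j^2[n_j]+\sum_{i<j}\alpha_i\alpha_jV_iV_j.
$$

Put $f_j=a(V_j-2+2\alpha_j)$ and $f=f_1+f_2+f_3$. By (C.4), $a(F)\equiv f$. The left side of (2.9) is therefore $\mathbf e(\theta_L)$ times the left side of (1.1), where

$$
\theta_L=f+\sum_jn_jf_j-2(1+\ell)a(1).
$$

The right side of (2.9) is $\mathbf e(\theta_R)\prod_j\Gamma(\alpha_j^2)$ times the three weights $\mathcal W$, where

$$
\theta_R=-(1+\ell)(f-a(1))+\sum_jn_ja(\alpha_j^2)+\sum_{i<j}(1+n_i+n_j)\,a(V_i+V_j+2\alpha_i\alpha_j-4).
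$$

In $\theta_R-\theta_L$ the terms $a(V_j-2)$ cancel, and the part independent of the $n_j$ is the exponent in (2.8). The coefficient of $n_1$ is

$$
a\big(\alpha_1^2-1+2(\alpha_1-1)(\alpha_2+\alpha_3-2)\big)\equiv a\big((\alpha_1-1)(K+2-\alpha_1)\big)=a\big(\alpha_1^*(1-\alpha_1)^3\big)\equiv0.
$$

The first step uses (C.4) and $(\alpha_1\alpha_2\alpha_3)^2=K$. The second uses (C.2), and the third uses (C.4) with $Y=(1-\alpha_1)^2$. The coefficients of $n_2$ and $n_3$ are integers in the same way. Theorem 1 is proved.

## Appendix B. The estimate (A.11)

The exponential in (A.1) and the first product in (A.5) are bounded by a constant to the power $k+1$. Put

$$
U(P,P')=-\log|\Gamma(PP'^*+P'P^*)|.
$$

It remains to show that $\sum_{i<j}\epsilon_i\epsilon_jU(P_i,P_j)\le\mathrm{const}\cdot(k+1)$, given that $\sum_j\epsilon_jd(P_j)=N-d(E_0)$.

*Green functions.* Let $\lambda=\operatorname{Im}\sigma=\operatorname{Im}\tau$ and $l(v)=\log|1-\mathbf e(v)|$, so that $l(-v)=l(v)+2\pi\operatorname{Im}v$. For $|\zeta|=1$, define

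$$
\mathcal G_\zeta(v;\sigma)=\pi\operatorname{Im}v+\sum_{n\ge0}\zeta^nl(v+n\sigma)+\sum_{n\ge1}\zeta^{-n}l(-v+n\sigma)+R_\zeta(v),
$$

where

$$
R_\zeta(v)=\pi\frac{1+\zeta}{1-\zeta}\operatorname{Im}v+\frac{2\pi\lambda\zeta}{(1-\zeta)^2}\quad(\zeta\ne1),\qquad R_1(v)=-\frac\pi\lambda(\operatorname{Im}v)^2.
$$

Direct substitution gives $\mathcal G_\zeta(v+1)=\mathcal G_\zeta(v)=\zeta\,\mathcal G_\zeta(v+\sigma)$. In a period cell around the origin, the Laplacian of $\mathcal G_\zeta$ is $2\pi\delta_0$, minus the constant $2\pi/\lambda$ if $\zeta=1$.

Expand $\mathcal G_\zeta$ in the plane waves $e^{i\xi\cdot v}$ with the same quasi-periodicity. The coefficient of each $\xi\ne0$ is $-2\pi/(\lambda|\xi|^2)$, which is negative. The mode $\xi=0$ occurs only for $\zeta=1$.

Let $h_1,h_2$ be the eigenvalues of $h\in G$, in the diagonal order if $G$ is cyclic. Put $(\sigma_1,\sigma_2)=(\sigma,\tau)$. For $P=\rho[u]$, $P'=\rho'[u']$ and $v=u-u'$,

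$$
U(P,P')=\frac1{|G|}\sum_{h\in G}\sum_{j=1}^2\operatorname{tr}\rho(h)\,\overline{\operatorname{tr}\rho'(h)}\;\mathcal G_{h_j}(v;\sigma_j)+\frac{2\pi\,d(\rho)d(\rho')}{\lambda|G|}(\operatorname{Im}v)^2.\tag{B.1}
$$

To verify this, use

$$
\frac{1-x_1x_2}{(1-x_1)(1-x_2)}=1+\sum_{n\ge1}(x_1^n+x_2^n)=\frac12\sum_{j=1}^2\frac{1+x_j}{1-x_j}.
$$

Averaging over $G$ in (2.1) and using the middle expression gives the terms of (B.1) other than the $R_\zeta$ and the quadratic term. By (C.2), the exponential in (2.3) contributes $2\pi\operatorname{Im}b((1-K)PP'^*)$. By the last expression above, this is the sum of the $R_{h_j}$ terms with $h\ne1$. The $R_1$ terms cancel the quadratic term.

*Smearing.* Let $\widetilde U$ be the average of $U$ as $u$ and $u'$ move independently over discs of a small fixed radius. The function $\epsilon_i\epsilon_jU$ is the log-modulus of a factor of (A.5) that has no poles near the given circles. It is therefore subharmonic there, and

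$$
\epsilon_i\epsilon_jU(P_i,P_j)\le\epsilon_i\epsilon_j\widetilde U(P_i,P_j).
$$

The averaging multiplies each Fourier coefficient of $\mathcal G_\zeta$ by a nonnegative number, and makes the series absolutely convergent. It adds only a constant to $(\operatorname{Im}v)^2$.

Now sum $\epsilon_i\epsilon_j\widetilde U(P_i,P_j)$ over all $i,j$, including $i=j$. With $P_i=\rho_i[u_i]$, each mode $\xi\ne0$ contributes a nonpositive multiple of

$$
\Big|\sum_i\epsilon_i\operatorname{tr}\rho_i(h)\,e^{i\xi\cdot u_i}\Big|^2.
$$

Since $G$ acts freely, constant modes occur only for $h=1$. They contribute a fixed multiple of $(N-d(E_0))^2$. Finally, with $w_i=\epsilon_id(\rho_i)$ and $y_i=\operatorname{Im}u_i$,

$$
\sum_{i,j}w_iw_j(y_i-y_j)^2=2(N-d(E_0))\sum_iw_iy_i^2-2\Big(\sum_iw_iy_i\Big)^2\le\mathrm{const}\cdot k.
$$

The $k$ diagonal terms $\widetilde U(P_i,P_i)$ are uniformly bounded. Removing them proves (A.11).

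## Appendix C. Useful identities

*Shift and reflection.* The number $a(X)$ depends only on the action of $G$. It is real, as one sees by replacing $h$ with $h^{-1}$ in (2.2). Directly from the definitions,

$$
b(X[u])=b(X)+u\,a(X),\qquad\Gamma(X[1])=\mathbf e(a(X))\,\Gamma(X).\tag{C.1}
$$

The same replacement gives $\Phi_{KX^*}(y)=\Phi_X(-y)$. Hence

$$
a(KX^*)=a(X),\qquad b(KX^*)=-b(X),\qquad\Gamma(X)\Gamma(KX^*)=\mathbf e(a(X)),\tag{C.2}
$$

where the last equation holds when $\chi(X)=0$.

*Multiples of $\Delta$.* The character of $\Delta$ is $\det_W(1-\,\cdot\,)$, and that of $\mathrm{Sym}\,W$ is its inverse. Also $K\Delta^*=\Delta$. It follows that

$$
\gamma(\Delta X)=(-1)^{d(X^G)}\mathbf e(-c(X^G)),\qquad\Phi_{\Delta X}(y)=\operatorname{tr}_{X^G}e^{yu_X}-\frac{\operatorname{tr}_Xe^{yu_X}}{|G|}.
$$

Therefore, for every virtual $X$,

$$
a(\Delta X)=d(X^G)-\frac{d(X)}{|G|},\qquad\Gamma(\Delta X)=\mathbf e\Big(-\frac{c(X)+d(X)/2}{|G|}\Big).\tag{C.3}
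$$

*Integrality.* The Thom isomorphism in equivariant K-theory [23] identifies $K^0(S^3/G)$ with the representation ring of $G$ modulo $\Delta$. Virtual bundles on a closed 3-manifold are classified by rank and first Chern class. Hence a virtual representation of $G$ with dimension zero and trivial determinant is a multiple of $\Delta$. With (C.3), this gives

$$
a(XY)\in\mathbb Z\qquad\text{if }d(X)=d(Y)=0\text{ and }\det Y=1\text{ on }G.\tag{C.4}
$$

*Exterior squares.* Expanding with $\mathrm{Sym}^2W=W^2-K$ gives

$$
\begin{gathered}
\Lambda^2(X+\Delta P)=\Lambda^2X+\Delta R,\qquad R=XP+(1+K)\Lambda^2P-W\,\mathrm{Sym}^2P,\\
d(R)=(d(X)-2)\,d(P),\qquad c(R)=(d(X)-4)\,c(P)+(c(X)-c(K))\,d(P).
\end{gathered}\tag{C.5}
$$

*If $P$ is irreducible, then $PW^*$ is multiplicity-free.* For cyclic $G$ this holds because $p\ne q$ was assumed.

For non-abelian $G$, extend $P$ to $U(1)G$, with scalars acting by a character, and restrict to $G'=U(1)G\cap SU(2)$. The commutants of $P$ and $PW^*$ are unchanged. The McKay graph of a non-abelian finite subgroup of $SU(2)$ is an affine D or E diagram [19]. It has no multiple edges, which proves the claim. For generic $A$, different constituents of $A$ give different eigenvalues of $g$, so $AW^*$ is also multiplicity-free.

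*Reduction to characters.* Let $\sigma=\tau$, let $X$ be irreducible with $d(X)\ge2$, and put $\mathcal A=\mathrm{Sym}\,W$. Every irreducible representation of $G$ occurs in $\mathcal A$, so $\mathcal A\otimes X$ contains a nonzero homogeneous $G$-invariant vector. Dividing by the greatest common divisor of its coordinates gives an equivariant injection

$$
\mathcal A\otimes L\to\mathcal A\otimes X,
$$

with $L$ a graded character. Its cokernel is torsion-free, and is locally free away from the origin.

The double dual of the cokernel is a graded reflexive module over a polynomial ring in two variables. It is therefore free, of the form $\mathcal A\otimes X'$, and it contains the cokernel with a finite-dimensional quotient $P$. Taking characters gives $X=L+X'-\Delta P$. By induction on dimension, $X$ is a sum of $d(X)$ graded characters plus a multiple of $\Delta$. Their gradings differ from that of $X$ by integer multiples of $\tau$.

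*The number $\langle V,V'\rangle$ is even for $G\subset SU(2)$.* On $G$, write $V-2=\Delta P$ with $\Delta=2-W$. Then $P$ has a real character, and by (C.3),

$$
\langle V,V'\rangle=d\big((P(V'-2))^G\big).
$$

There are three easy cases.

- If $V'=\psi+\psi^*$, this number is even because $P=P^*$. By symmetry the same holds if $V$ is reducible.
- If $V=V'$ is irreducible, it equals $2d((PP^*)^G)-d((WPP^*)^G)$. This is even because the McKay matrix is symmetric with zero diagonal.
- If $V=W$ and $V'$ is irreducible, it equals $2$, by (C.3).

These cases cover the cyclic groups. They also cover the three exceptional groups, each of which has at most one irreducible $SU(2)$ representation besides $W$.

For the binary dihedral group of order $4m$, the irreducible $SU(2)$ representations $V_j$ are induced from the $j$-th power of a faithful character of $\mathbb Z_{2m}$, with $j$ odd and $0<j<m$. By (2.2),

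$$
\langle V_j,V_k\rangle=1+\frac1{4m}\sum_{\substack{z^{2m}=1\\ z\ne1}}\frac{|1-z^j|^2\,|1-z^k|^2}{|1-z|^2}=1+\min(j,k),
$$

which is even.

## References

[1] R. J. Baxter, *Exactly Solved Models in Statistical Mechanics*, Academic Press, 1982.

[2] V. V. Bazhanov and S. M. Sergeev, A master solution of the quantum Yang-Baxter equation and classical discrete integrable equations, Adv. Theor. Math. Phys. 16 (2012) 65–95.

[3] V. P. Spiridonov, On the elliptic beta function, Uspekhi Mat. Nauk 56 (2001) 181–182.

[4] E. M. Rains, Transformations of elliptic hypergeometric integrals, Ann. Math. 171 (2010) 169–243.

[5] F. Dolan and H. Osborn, Applications of the superconformal index for protected operators and q-hypergeometric identities to N=1 dual theories, Nucl. Phys. B818 (2009) 137–178.

[6] F. Benini, T. Nishioka and M. Yamazaki, 4d index to 3d index and 2d topological quantum field theory, Phys. Rev. D 86 (2012) 065015.

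[7] M. Yamazaki, New integrable models from the gauge/YBE correspondence, J. Stat. Phys. 154 (2014) 895–911.

[8] A. P. Kels, New solutions of the star-triangle relation with discrete and continuous spin variables, arXiv:1504.07074.

[9] V. P. Spiridonov, Rarefied elliptic hypergeometric functions, Adv. Math. 331 (2018) 830–873.

[10] A. P. Kels and M. Yamazaki, Elliptic hypergeometric sum/integral transformations and supersymmetric lens index, SIGMA 14 (2018) 013.

[11] A. P. Kels and M. Yamazaki, Elliptic hypergeometric sum/integrals for orthogonal groups and Seiberg duality on the lens space, arXiv:2611.13803.

[12] Ş. Çetin, I. Gahramanov and D. Sağlam, An elliptic beta integral on $L(r,-1)\times S^1$ and its applications, arXiv:2612.10671.

[13] G. A. Sarkissian and V. P. Spiridonov, General modular quantum dilogarithm and beta integrals, arXiv:1910.11747.

[14] V. Jejjala, Y. Lei, S. van Leuven and W. Li, Modular factorization of superconformal indices, arXiv:2210.17551.

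[15] C. Ju, Exact degeneracy of Casimir energy for N=4 supersymmetric Yang-Mills theory on ADE singularities and S-duality, arXiv:2311.18223. See also *On holography with ADE singularities*, arXiv:2512.20307.

[16] C. Closset, H. Kim and B. Willett, Seifert fibering operators for 3d N=2 theories, arXiv:1807.02328.

[17] P. Scott, The geometries of 3-manifolds, Bull. London Math. Soc. 15 (1983) 401–487.

[18] I. B. Frenkel and V. G. Kac, Basic representations of affine Lie algebras and dual resonance models, Invent. Math. 62 (1980) 23–66.

[19] J. McKay, Graphs, singularities, and finite groups, Proc. Sympos. Pure Math. 37 (1980) 183–186.

[20] L. Onsager, Electrostatic interaction of molecules, J. Phys. Chem. 43 (1939) 189–196.

[21] S. S. Razamat and B. Willett, Global properties of supersymmetric theories and the lens space, arXiv:1307.4381.

[22] B. Kostant, The McKay correspondence, the Coxeter element and representation theory, Astérisque, hors série (1985) 209–255.

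[23] G. Segal, Equivariant K-theory, Publ. Math. IHÉS 34 (1968) 129–151.
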